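# Lower Bound of $4.8n$ for Superconcentrators of Indegree Two and the Fourier Transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valiant observed that a circuit for a matrix whose minors are all nonzero must be a superconcentrator. In 1983, Lev and Valiant proved that an $n$-superconcentrator of indegree two has at least $4n-o(n)$ nodes, and deduced that the discrete Fourier transform of prime order needs $4n-o(n)$ additions. The best published lower bound on the number of CNOT gates for an explicit invertible binary matrix is also $4n-o(n)$.

We prove that, for large $n$, every $n$-superconcentrator of indegree two has more than $4.8n$ nodes besides its inputs. The Fourier transform of prime order therefore needs more than $4.8n$ additions, even when multiplications by constants are free. We also give an explicit invertible binary matrix that needs more than $4.56n$ CNOT gates, or Boolean gates of any kind with two inputs. Both proofs cut the circuit at random, and all the constants can be checked by hand.

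## 1 Introduction

The fast Fourier transform computes the discrete Fourier transform of order $n$ with $O(n\log n)$ additions. Morgenstern proved a matching lower bound for algorithms whose constants are bounded in absolute value [11]. With unrestricted constants, only linear lower bounds are known.

These bounds come from connectivity. If every minor of a matrix is nonzero, then in any circuit for it, every $k$ inputs are joined to every $k$ outputs by $k$ disjoint paths [13]. A graph with this property is a *superconcentrator*. By a theorem of Chebotarëv, the Fourier matrix of prime order has no vanishing minor [12]. Lev and Valiant obtained the bound of $4n-o(n)$ additions in this way [8]. We know of no published improvement.

The same question arises over $\mathbb F_2$, where a large matrix cannot have all its minors nonzero. A *CNOT gate* adds one bit to another in place, and a sequence of such gates computes an invertible matrix. For a long time, the hardest explicit examples were the cyclic permutations, which need $3(n-1)$ gates [7]. Sergeev proved a bound of $5n-o(n)$ XOR gates for an explicit family of square matrices, without the requirement of invertibility (see [6]). In July 2026, Jørgensen [7] and Gong and Yu [6] gave explicit invertible matrices that need $4n-o(n)$ CNOT gates.

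A small circuit is a sparse graph, and a sparse graph has a small balanced cut. Gaussian methods for finding such cuts [5, 9] lead to the constant $4.56$. To go further, we count only the wires that cross the cut in one direction. A connection that carries an input or an output then costs half as much as any other, and we steer the cut towards those connections.

Our contributions are: (1) a lower bound of $4.8n$ for superconcentrators of indegree two; (2) the same bound on additions for the Fourier transform of prime order, and for every matrix with no vanishing minor; and (3) a lower bound of $4.56n$ gates for an explicit invertible binary matrix.

## 2 Background

### 2.1 Networks

A *network* is a directed acyclic graph with $n$ *inputs* of indegree 0, $s$ *gates* of indegree 2, and a list of $n$ nodes called *outputs*. Parallel wires are allowed. For a set $A$ of inputs and a set $B$ of outputs, let $\kappa(A,B)$ be the fewest nodes that meet every directed path from $A$ to $B$. By Menger's theorem, the network is a superconcentrator exactly when
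$$\kappa(A,B)\ge\min(|A|,|B|)\quad\text{for all }A,B.$$

Any superconcentrator of indegree at most two can be put in this form without adding nodes: delete the nodes that lie on no path from an input to an output, and double the wire into each node of indegree one. We always delete gates that reach no output. In the networks we consider, every input also reaches an output.

### 2.2 Circuits

In a *linear circuit* over a field, each gate computes a linear combination of its two operands, and each output is a multiple of a node. A linear algorithm with $s$ additions or subtractions, and any number of multiplications by constants, gives such a circuit with at most $s$ gates.

In a *Boolean circuit*, each gate computes an arbitrary function of two bits. A sequence of $s$ CNOT gates gives a Boolean circuit with at most $s$ gates, even if it also uses swaps and ancilla bits initialized to zero.

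If a circuit of either kind computes $x\mapsto Mx$, and $M_{B,A}$ is the submatrix with rows $B$ and columns $A$, then
$$\operatorname{rank}M_{B,A}\le\kappa(A,B).\tag{1}$$
Indeed, set the inputs outside $A$ to zero. The outputs in $B$ are then determined by the values at the $\kappa(A,B)$ separating nodes. In a linear circuit they depend linearly on these values. In a Boolean circuit they take at most $2^{\kappa(A,B)}$ joint values.

## 3 What Is Claimed and How It Is Proved

**Theorem 1.** *For all sufficiently large $n$, every $n$-superconcentrator of indegree at most two has more than $4.8n$ nodes other than its inputs.*

Inequality (1) and Chebotarëv's theorem turn this into a statement about algorithms.

**Corollary 2.** *For all sufficiently large $n$, over any field, every linear algorithm for an $n\times n$ matrix whose minors are all nonzero uses more than $4.8n$ additions and subtractions. This applies to Cauchy matrices, and to the complex Fourier matrix when $n$ is prime.*

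**Theorem 3.** *There are invertible $n\times n$ matrices $M_n$ over $\mathbb F_2$, computable in time polynomial in $n$, such that for all sufficiently large $n$, every Boolean circuit for $x\mapsto M_nx$ has more than $4.56n$ gates. In particular, $M_n$ needs more than $4.56n$ CNOT gates.*

The proofs have three steps. Section 4 turns a network into a cubic graph and shows that every balanced cut must be expensive. Section 5 constructs random cuts of any cubic graph. Section 6 shows that these cuts are too cheap when the network is small.

## 4 Networks and Cuts

### 4.1 The Cost of a Cut

From a network we build a directed graph $H$. Each input and each output gets a leaf, called a *terminal*. Each gate becomes a *merge*, which has two incoming edges and one outgoing edge. A node that is used $f$ times, as an operand or as an output, sends its value to these uses through a binary tree of $f-1$ *splits*. A split has one incoming edge and two outgoing edges.

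There are $2s+n$ uses and $s+n$ nodes, so $H$ has $s$ merges and $s$ splits. Give weight $W=1$ to merges, $W=-1$ to splits, and $W=0$ to terminals. The total weight is zero.

For a set $S$ of vertices of $H$, let $W(S)$ be its weight. Let $I(S)$ and $O(S)$ count its input and output terminals, and put $T(S)=I(S)+O(S)$. Let $\partial(S)$ count the edges with exactly one end in $S$, in either direction. The *cost* of $S$ is
$$D(S)=\partial(S)-W(S).$$

**Lemma 4.** *Let $A$ be the inputs in $S$, and $B$ the outputs outside $S$. Then*
$$D(S)\ge 2\kappa(A,B)-I(S)+O(S).$$
*In a superconcentrator, it follows that*
$$D(S)\ge n-|T(S)-n|.\tag{2}$$

*Proof.* Sum outdegree minus indegree over $S$. The edges leaving $S$ outnumber the edges entering it by $I(S)-O(S)-W(S)$. So exactly $\frac12(D(S)+I(S)-O(S))$ edges leave $S$. Each carries the value of one node of the network, and these nodes meet every path from $A$ to $B$. This proves the first claim. For the second, use
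$$2\min(I,n-O)-I+O=n-|I+O-n|.\qquad\square$$

### 4.2 The Cubic Core

We say that $H$ has *property $L_t$* if
$$\partial(S)\ge T(S)+|W(S)|\quad\text{whenever }T(S)\le t.$$
A superconcentrator has property $L_n$. To see this, apply (2) to $S$ and to its complement, whose weight is $-W(S)$.

A merge or split adjacent to a terminal is a *port*. The other merges and splits are *branch vertices*.

**Lemma 5.** *Suppose that $H$ has property $L_3$. Then there are $2n$ ports, each adjacent to one terminal. Deleting the terminals leaves a subdivision of a cubic multigraph $K$ on the $2s-2n$ branch vertices. Each edge of $K$ carries at most two ports. If it carries two, one is a merge and the other is a split.*

*Proof.* Two adjacent terminals would form a set with $\partial=0$ and $T=2$. A vertex together with two adjacent terminals would have $\partial=1$ and $T=2$. Hence each terminal has its own port.

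Three connected ports with their terminals would have $\partial\le2$ and $T=3$, which is impossible. Two adjacent ports with their terminals have $\partial\le 2$ and $T=2$, so $\partial=2$ and $W=0$. The ports therefore form paths of one or two vertices, joined at both ends to branch vertices. $\square$

The graph $K$ may have loops and parallel edges, so we work with its half-edges, three at each vertex. The *load* of an edge, and of each of its half-edges, is the number of ports on it. The load $\ell(v)$ of a vertex is the sum of the loads of its half-edges. An edge, half-edge or vertex is *loaded* if its load is positive. Each port is counted twice, so
$$\sum_{v\in V(K)}\ell(v)=4n.\tag{3}$$

**Lemma 6.** *If $H$ has property $L_6$, then $\ell(v)\le3$ for every vertex $v$ of $K$.*

*Proof.* Let $S$ consist of $v$, the ports on its edges, and their terminals. Then $T(S)\le6$. If there is no loop at $v$, then $\ell(v)=T(S)\le\partial(S)=3$. If there is a loop, then $\partial(S)=1$, so $\ell(v)\le2T(S)\le2$. $\square$

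## 5 Random Cuts

### 5.1 Vectors for the Edges

Let $K$ be a cubic multigraph. Suppose that at each vertex, for each of its half-edges $i$, we have chosen a probability distribution $q_i$ on the three half-edges at that vertex, with $q_i(i)=\frac12$. For two half-edges $i,k$ at the same vertex, put
$$\theta_{ik}=\arccos\sum_j\sqrt{q_i(j)\,q_k(j)}.$$

**Lemma 7.** *For every integer $R\ge1$ there are nonnegative unit vectors $u_e\in\mathbb R^{E(K)}$, one for each edge $e$, with two properties. The vector $u_e$ is supported within distance $R$ of $e$. If half-edges $i,k$ share a vertex, the vectors of their edges form an angle of at most $\theta_{ik}+\pi/\sqrt R$.*

*Proof.* Consider the random walk that, after arriving at a vertex along half-edge $i$, leaves along $j\ne i$ with probability $2q_i(j)$. Start the walk by leaving along a half-edge $h$. Let $\nu_h$ be the distribution of the edge it traverses at a uniformly random step in $\{1,\dots,R\}$. For an edge $e$ with half-edges $h,\bar h$, put
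$$\mu_e=\tfrac12(\nu_h+\nu_{\bar h}),\qquad u_e=\sqrt{\mu_e},$$
with square roots taken coordinatewise.

Fix a vertex and a half-edge $i$ at it, belonging to the edge $e$. A walk that leaves along $\bar i$ arrives along $i$. Shifting time by one step shows that $\nu_{\bar i}$ is within $2/R$ of $\sum_{j\ne i}2q_i(j)\nu_j$ in the $\ell_1$ norm. Thus $\mu_e$ is within $1/R$ of
$$\tilde\mu_i=\sum_jq_i(j)\nu_j.$$

The Cauchy–Schwarz inequality in each coordinate $f$ gives
$$\big\langle\sqrt{\tilde\mu_i},\sqrt{\tilde\mu_k}\big\rangle\ge\sum_f\sum_j\sqrt{q_i(j)q_k(j)}\,\nu_j(f)=\cos\theta_{ik}.$$
Finally, $\|u_e-\sqrt{\tilde\mu_i}\|_2^2\le\|\mu_e-\tilde\mu_i\|_1\le1/R$. So replacing $\sqrt{\tilde\mu_i}$ by $u_e$ changes an angle by at most $\pi/(2\sqrt R)$, and likewise for $k$. $\square$

The lemma makes no assumption about short cycles. We use two choices of distributions at a vertex.

**(1) The even choice.** Put $q_i(j)=\frac14$ for $j\neq i$. All three angles equal
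$$\arccos\frac{1+2\sqrt2}{4}<0.294.$$

**(2) The choice with a leader.** Pick one half-edge $L$, the *leader*. Give the other two half-edges $i$ positive *shares* $a_i$ that sum to $\frac12$, and put $q_L(i)=a_i$. For $i\ne L$ and $j\ne i$, put
$$q_i(j)=\frac{q_L(j)}{2(1-a_i)}.$$
Then $\cos\theta_{Li}=\sqrt{a_i/2}+\sqrt{(1-a_i)/2}$, so $\theta_{Li}=\frac\pi4-\arcsin\sqrt{a_i}$. In particular,
$$\theta_{Li}<\begin{cases}0.533&\text{if }a_i=1/16,\\ 0.262&\text{if }a_i=1/4,\\ 0.063&\text{if }a_i=7/16.\end{cases}$$

These four numerical bounds are strict. We fix an absolute constant $R$ large enough that they also hold for the angles between the vectors $u_e$.

### 5.2 Sides for the Edges

Take independent standard complex Gaussians $\xi_f$, one for each edge. The *phase* of $e$ is the argument of
$$G_e=\sum_fu_e(f)\,\xi_f,$$
viewed as a point on a circle of length 1. The joint distribution of the phases is invariant under rotation. For $\alpha\in[0,1]$, let $\chi(e)=1$ if the phase of $e$ lies in the arc $[0,\alpha)$, and $\chi(e)=0$ otherwise. Then $\mathbb E\chi(e)=\alpha$.

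Suppose that $u_e$ and $u_f$ form an angle $\theta$, and let $d_{ef}\in[0,\frac12]$ be the distance between their phases. The real parts of $G_e$ and $G_f$ have different signs with probability $\theta/\pi$, as in rounding by a random hyperplane [4]. By rotation invariance this probability also equals $2\,\mathbb E d_{ef}$. A uniformly rotated arc of any length separates two points at distance $d$ with probability at most $2d$. Hence, for every $\alpha$,
$$\mathbb E d_{ef}=\frac{\theta}{2\pi},\qquad\Pr[\chi(e)\ne\chi(f)]\le\frac\theta\pi.\tag{4}$$

### 5.3 Sides for the Vertices

At a vertex $v$ with a leader, let $\chi(v)$ be the value of $\chi$ on the leader's edge. Then $\mathbb E\chi(v)=\alpha$.

At a vertex with the even choice, let $\chi(v)$ be the largest of the three values on its half-edges if $v$ is a merge, and the smallest if $v$ is a split.

A half-edge at $v$ *disagrees* if its edge $e$ has $\chi(e)\ne\chi(v)$. Let $N(v)$ count the half-edges at $v$ that disagree.

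**Lemma 8.** *At a vertex with the even choice,*
$$\mathbb E\big[N(v)-W(v)(\chi(v)-\alpha)\big]\le0.1404+0.007\,|1-2\alpha|.$$

*Proof.* Let $j$ be the sum of the three values of $\chi$ on the half-edges at $v$, so $\mathbb Ej=3\alpha$. The expression in brackets is $2\cdot\mathbf 1[j\ge1]-j+\alpha$ for a merge, and $j-2\cdot\mathbf 1[j=3]-\alpha$ for a split. In both cases its expectation is
$$2\big(\Pr[J\text{ contains at least one of the three phases}]-|J|\big),\tag{5}$$
where $J$ is the arc $[0,\alpha)$ for a merge, and its complement for a split.

Condition on the three phases up to rotation, and let $d$ be the sum of their three pairwise distances. If they lie in a half-circle, they lie in an arc of length $d/2$, and (5) is at most $d$. Otherwise $d=1$, and (5) is at most $2(1-|J|)\le d+|1-2\alpha|$. By (4),
$$\mathbb Ed\le\frac{3\cdot0.294}{2\pi}<0.1404.$$

It remains to show that the second case has probability at most $0.007$. In that case, 0 lies in the convex hull of the three numbers $G_e$. Consider the real-linear map $u\mapsto\sum_fu(f)\xi_f$ on the span of the three vectors.

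If the span has dimension at most two, this map is almost surely injective. The vectors are nonnegative and nonzero, so the probability is zero.

Otherwise the kernel is a uniformly random line, which must meet the spherical triangle spanned by the three vectors. If the triangle has area $E$, this happens with probability $E/(2\pi)$. For sides $a,b$ with included angle $C$, the spherical excess formula reads
$$\tan\frac E2=\frac{\tau\sin C}{1+\tau\cos C},\qquad\tau=\tan\frac a2\tan\frac b2.$$
It gives $\sin(E/2)\le\tau\le\tan^2(0.147)<0.02193$, and so $E/(2\pi)<0.007$. $\square$

## 6 From Cuts to Lower Bounds

### 6.1 Superconcentrators

*Proof of Theorem 1.* Suppose that $n\ge6$ and $s\le4.8n$. Lemmas 5 and 6 apply, and $K$ has at most $7.6n$ vertices. We choose the distributions at each vertex as follows.

- If no half-edge is loaded, use the even choice.
- If exactly one is loaded, take an unloaded half-edge as leader. Give share $\frac1{16}$ to the loaded half-edge and $\frac7{16}$ to the remaining one.
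- If two or three are loaded, choose the leader so that both other half-edges are loaded. Give each of them share $\frac14$.

**The set $S$.** A branch vertex $v$ belongs to $S$ when $\chi(v)=1$. Each terminal takes the side of its port. An edge $e=uv$ of $K$ is *cut* when $\chi(u)\ne\chi(v)$. If $e$ is not cut, its ports take the common side of its ends. If $e$ is cut, we place its ports by these rules.

- A single port belongs to $S$ exactly when it is a merge.
- For two ports, suppose the merge is next to $u$. If $u\in S$, the merge belongs to $S$ and the split does not. If $v\in S$, an independent fair coin decides whether both ports belong to $S$ or neither does.

In every case, a cut edge of $K$ contributes exactly one to $\partial(S)$.

**The contribution of an edge.** Let $p_e$ be the probability that $e$ is cut, and $W_e$ the total weight of its ports. Let $D_e$ be the indicator that $e$ is cut, minus the weight of its ports in $S$. Let $T_e$ count its terminals in $S$. An unloaded edge has $\mathbb ED_e=p_e$.

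Both ends of a loaded edge have leaders, so each lies in $S$ with probability $\alpha$. For load 1, checking the cases gives
$$D_e=\tfrac12\mathbf 1[e\text{ cut}]-W_e\frac{\chi(u)+\chi(v)}2,\qquad T_e=\frac{\chi(u)+\chi(v)}2+\frac{W_e}2\mathbf 1[e\text{ cut}].$$

For load 2 we have $W_e=0$. The two ways of cutting $e$ are equally likely, because $\mathbb E\chi(u)=\mathbb E\chi(v)$. One gives $D_e=0$ and the other gives $D_e=1$. In both, $T_e$ has conditional mean 1, so $\mathbb ET_e=2\alpha$.

Every loaded edge therefore satisfies
$$\mathbb ED_e=\tfrac12p_e-\alpha W_e,\tag{6}$$
and in total
$$\mathbb ET(S)=2n\alpha+\tfrac12\sum_{e\text{ of load }1}W_e\,p_e.\tag{7}$$

**Charging the vertices.** An edge is cut only if one of its half-edges disagrees. For a loaded vertex $v$, let $c(v)$ be the expected number of disagreeing half-edges at $v$, with loaded half-edges counted as $\frac12$. For an unloaded vertex, put $c(v)=0.1404$.

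Add the contributions of all edges and branch vertices to $\mathbb ED(S)$, using (6) and Lemma 8. The terms $-\alpha W_e$ and $-\alpha W(v)$ sum to zero, since the total weight is zero. This leaves
$$\mathbb ED(S)\le\sum_vc(v)+0.007\cdot7.6n\,|1-2\alpha|.\tag{8}$$

**Balancing the terminals.** The quantity $\mathbb ET(S)$ is continuous in $\alpha$. It equals 0 at $\alpha=0$ and $2n$ at $\alpha=1$. Choose $\alpha$ so that $\mathbb ET(S)=n$.

Let $m(v)$ be the expected number of disagreeing half-edges of load 1 at $v$. By (7), $n|1-2\alpha|\le\frac12\sum_vm(v)$. So (8) becomes
$$\mathbb ED(S)\le\sum_v\big(c(v)+0.0266\,m(v)\big).\tag{9}$$

We bound the terms using (4). With one loaded half-edge,
$$c(v)\le\frac{0.533/2+0.063}{\pi},\qquad m(v)\le\frac{0.533}{\pi},$$
and $m(v)=0$ if the load is 2. With two or three loaded half-edges,
$$c(v)\le\frac{0.262}{\pi},\qquad m(v)\le\frac{2\cdot0.262}{\pi}.$$
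Table 1 lists the resulting values. By Lemma 6, it covers every vertex.

| loaded half-edges | $\ell(v)$ | $c(v)$ | $m(v)$ | $c(v)+0.0266\,m(v)$ | $0.1404-0.0175\,\ell(v)$ |
|---|---|---|---|---|---|
| 0 | 0 | 0.1404 | 0 | 0.1404 | 0.1404 |
| 1 | 1 | 0.1049 | 0.1697 | 0.1095 | 0.1229 |
| 1 | 2 | 0.1049 | 0 | 0.1049 | 0.1054 |
| 2 | 2 | 0.0834 | 0.1668 | 0.0879 | 0.1054 |
| 2 or 3 | 3 | 0.0834 | 0.1668 | 0.0879 | 0.0879 |

*Table 1. The third, fourth and fifth columns are upper bounds. The fifth never exceeds the sixth.*

By (9), Table 1 and (3),
$$\mathbb ED(S)\le0.1404\cdot7.6n-0.0175\cdot4n=0.99704\,n.$$

Each $T_e$ is at most 2. It depends only on its own coin and on the Gaussians within distance $R+1$ of $e$, so it is correlated with only a bounded number of the others. Hence $\operatorname{Var}T(S)=O(n)$, with an absolute constant. Taking expectations in (2) gives
$$\mathbb ED(S)\ge n-O(\sqrt n).$$
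The two bounds contradict each other for large $n$. $\square$

### 6.2 An Explicit Binary Matrix

Call a $b\times b$ matrix over $\mathbb F_2$ *good* if it is invertible and its submatrices satisfy two conditions:

1. Every $p\times q$ submatrix has rank at least $\min(p,q)-3\sqrt b$.
2. Every $p\times q$ submatrix with $|p-q|\ge b-3$ has rank $\min(p,q)$.

**Lemma 9.** *Good matrices exist for all sufficiently large $b$.*

*Proof.* Choose the matrix uniformly at random. The space $\mathbb F_2^p$ has at most $4\cdot2^{r(p-r)}$ subspaces of dimension $r$. So for $p\le q$, a given $p\times q$ submatrix has rank at most $p-r$ with probability at most $4\cdot2^{-r(q-p+r)}$. The case $p>q$ is symmetric.

There are $4^b$ submatrices, so the first condition fails with probability at most $4^{b+1}2^{-9b}$. The second condition concerns $O(b^3)$ submatrices, and fails with probability $O(b^32^{-b})$. The matrix is invertible with probability greater than $\frac14$. $\square$

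*Proof of Theorem 3.* Let $b=\lfloor\sqrt{\log_2n}\rfloor$, and write $n=\sum_jb_j$ with each $b_j\in\{b,b+1\}$. Exhaustive search finds good matrices of both sizes in time polynomial in $n$. Let $M_n$ be block diagonal, with a good block of size $b_j$ for each $j$. It is invertible.

Take a Boolean circuit for $M_n$ with $s$ gates, and form $H$. For a set $S$, let $T_j$ count its terminals belonging to block $j$. Ranks add over the blocks. So (1), Lemma 4 and the first condition give
$$D(S)\ge\sum_j\Big(b_j-|T_j-b_j|-6\sqrt{b_j}\Big).\tag{10}$$

If $T(S)\le3$, the second condition applies in every block, both for $S$ and for its complement. For these two sets, (10) holds without the square-root terms, and gives $\partial(S)\mp W(S)\ge T(S)$. Thus $H$ has property $L_3$, and Lemma 5 applies.

Use the even choice at every vertex of $K$, with $\alpha=\frac12$. Put a branch vertex $v$ in $S$ when $\chi(v)=1$. Put the ports of an edge $e$, with their terminals, in $S$ when $\chi(e)=1$. Then $\partial(S)\le\sum_vN(v)$, and each port lies in $S$ with probability $\frac12$. Since the total weight is zero, Lemma 8 gives
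$$\mathbb ED(S)\le0.1404\,(2s-2n).$$

Each $T_j$ is a sum of $2b_j$ indicators of mean $\frac12$. Each indicator is correlated with only a bounded number of others, because $R$ is constant and every edge has load at most 2. Hence $\mathbb E|T_j-b_j|=O(\sqrt b)$, and (10) gives
$$\mathbb ED(S)\ge n-O(n/\sqrt b).$$
Therefore $s\ge(1+1/0.2808-o(1))\,n$, which exceeds $4.56n$ for large $n$. $\square$

## 7 Sources and Contributions

### 7.1 The Literature Used

The link between ranks and disjoint paths is Valiant's [13], and the problem for indegree two is Lev and Valiant's [8]. The classical bounds for cutting cubic graphs are due to Monien and Preis [10] and to Fomin and Høie [3]. Gaussian fields with local dependence were developed for regular graphs of large girth by Csóka, Gerencsér, Harangi and Virág [2], and applied to bisection by Lyons [9]. Gaspers uses Gaussian sweeps to bound the pathwidth, cutwidth and bisection width of general sparse graphs [5].

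Two further ideas are credited from recollection of unpublished work, which we have not been able to consult. The use of cuts of cubic graphs for circuit lower bounds is due to R. Williams. The use of Gaussian scores on edges for that purpose, with the constants $0.1404$ and $4.56$, is due to S. Schlesinger. We do not claim the even choice of Section 5 or those constants as new, and that work may already give $4.56n$ for matrices with no vanishing minor. Our proofs do not depend on it.

Finding a small matrix by exhaustive search and repeating it along the diagonal is a familiar device in the study of matrix rigidity.

### 7.2 Our Contributions

The step from $4.56$ to $4.8$ rests on three ingredients. Loaded edges cost one half, by (6). The choice with a leader moves the cut onto those edges. Rounding by an arc of variable length then restores the balance of the terminals at a small, explicit cost.

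For Theorem 3, the point is that a cut with bounded dependence splits almost every block nearly evenly, however the circuit mixes the blocks. We therefore need no direct sum theorem for circuit size.

## 8 Results

Table 2 compares our bounds with the published ones.

| problem | quantity counted | previous | ours |
|---|---|---|---|
| superconcentrators of indegree two | nodes (ours excludes inputs) | $4n-o(n)$ [8] | $>4.8n$ |
| Fourier transform of prime order | additions | $4n-o(n)$ [8] | $>4.8n$ |
| explicit invertible binary matrix | CNOT gates | $4n-o(n)$ [6, 7] | $>4.56n$ |

*Table 2. Our bounds hold for all sufficiently large $n$.*

The last bound also holds for arbitrary Boolean gates with two inputs. This does not follow automatically from a bound on XOR gates, since nonlinear gates can help to compute linear maps [1]. We do not improve Sergeev's $5n-o(n)$ bound for explicit matrices that need not be invertible.

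## 9 Conclusion

We proved that large superconcentrators of indegree two have more than $4.8n$ gates, so the Fourier transform of prime order needs more than $4.8n$ additions. We also gave an explicit invertible matrix that needs more than $4.56n$ CNOT gates.

The optimal constant for superconcentrators remains open. Since superconcentrators of linear size exist [13], that property alone cannot give a superlinear bound for the Fourier transform. We also leave open whether the constant in Theorem 3 can be raised to $4.8$. The obstacle is that one parameter $\alpha$ balances the terminals in total, while the binary construction needs them balanced within almost every block.
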